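# Quotient presentations and tilts of surface singularities in mixed characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $W=W(k)$, with Frobenius $\sigma$. Complete local rings are assumed Noetherian with residue field $k$, so they are $W$-algebras. A *surface singularity* is a normal complete local ring of dimension two. A *tower on $R$* is a perfectoid tower arising from $(R,(p))$ in the sense of [INS]. Its *tilt* means its $0$-th small tilt.

### Known results

In characteristic $p$, the strongly $F$-regular surface singularities are exactly the quotients of $k[[u,v]]$ by finite linearly reductive group schemes. This is due to Hashimoto [Has] in the Gorenstein case and to Liedtke–Martin–Matsumoto [LMM] in general. In mixed characteristic, the best results I know are the following.

- For $p>5$, rational double points have ADE normal forms and split finite regular covers [CMPST], extending work of Lipman [Li]. Split regular covers were then obtained for log terminal surfaces with $p>5$ [MSTWW].
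- Log regular rings have towers [INS]. So do reductions of suitable prisms [Is]. Yamaguchi [Ya] found obstructions, and rings without towers.
- Hayashi [Hay] treats rational double points given by the standard ADE equations, with $p\ge3$ for $A_n,D_n$, $p\ge5$ for $E_6,E_7$, and $p\ge7$ for $E_8$. He writes them as linearly reductive quotients of regular rings, and constructs towers whose tilts have the same ADE type.

We determine exactly which surface singularities satisfy Hayashi's first conclusion, for every $p$. We do the same for his second conclusion for every $p\ge5$, and also for $p=2,3$ apart from some rational double points.

### New results

A resolution is *good* if its reduced exceptional curve has simple normal crossings. Two surface singularities have the *same type* if they have good resolutions whose exceptional curves are isomorphic, preserving self-intersection numbers.

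A *star* consists of a smooth central curve $C$ with disjoint arms. Each arm is a chain of smooth rational curves of self-intersection $\le-2$, attached at one end. When $C=\mathbb P^1$, we label the star by the absolute determinants $(n_1,\dots,n_s)$ of its arms.

Call $R$ **tame** if the exceptional curve of its minimal resolution is in a row T below. Call it **ordinary** if the curve is in any row.

| | Exceptional curve | Condition |
|---|---|---|
| T1 | empty, or a chain of smooth rational curves | none |
| T2 | star $(2,2,n)$ | $p\ge3$ |
| T3 | star $(2,3,3)$ or $(2,3,4)$ | $p\ge5$ |
| T4 | star $(2,3,5)$ | $p\ge7$ |
| O1 | smooth elliptic curve | the curve is ordinary |
| O2 | star $(3,3,3)$ or $(2,3,6)$ | $p\equiv1 \pmod 3$ |
| O2 | star $(2,4,4)$ | $p\equiv1\pmod 4$ |
| O2 | star $(2,2,2,2)$ | $p\ge3$, and the double cover of $C$ branched at the four points is ordinary |
| O3 | cycle of rational curves (a cusp) | none |
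| O4 | chain of at least two smooth rational curves, with two $(-2)$-curves attached at each end | $p\ge3$ |

Contracting corresponding $(-1)$-curves shows that these conditions depend only on the type. By the classification in [Ko, §3.3], for $p\ge7$ "tame" means log terminal. For such $p$, "ordinary" means log canonical, with the associated elliptic curve ordinary if there is one.

**Theorem A.** *For any $p$ and any surface singularity $R$, the following are equivalent.*

1. *$R$ is tame.*
2. *$R\cong A^G$, where $A$ is a two-dimensional complete regular local ring and $G$ is a finite flat linearly reductive $W$-group scheme acting on $A$ and preserving its maximal ideal.*
3. *$R\cong\big(W[[u,v]]/(p-f)\big)^G$, where $G\subset \mathrm{GL}_{2,W}$ is finite flat and linearly reductive, $G_k$ acts freely on $\mathbb A^2_k\setminus 0$, and $f\in(u,v)$ is invariant.*

*In particular, for $p\ge7$ every log terminal surface singularity is such a quotient.*

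**Theorem B.** *Let $R$ be a surface singularity of mixed characteristic.*

1. *If $R$ is ordinary, it has a tower whose layers and tilt are surface singularities of the same type as $R$.*
2. *If $R$ has a tower whose tilt is a surface singularity of the same type, then either $R$ is ordinary, or $p\le3$ and $R$ is a rational double point.*

For example, for $p\ge5$ the ring $W[[x,y]]/(x^3+y^3+p^3)$ has a type-preserving tilt if and only if $p\equiv1\pmod3$.

The main tool holds in every dimension. A *filtration* on a complete local ring $R$ is a multiplicative chain of ideals $R=\mathrm{Fil}^0\supset \mathrm{Fil}^1=\mathfrak m\supset\cdots$ with zero intersection. By Chevalley's lemma, $R$ is complete for it.

A *graded lift* of a graded $k$-algebra $T$ is a graded $W$-algebra $B$ with finite free graded pieces and $B/p=T$. Put $\widehat B=\prod_{n\ge0}B_n$ and $\widehat B_+=\prod_{n>0}B_n$. A *Frobenius lift* is a $\sigma$-linear ring endomorphism $\varphi$ that reduces to Frobenius modulo $p$. It is *graded* if $\varphi(B_n)\subset B_{pn}$.

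**Theorem C.** *Let $T=\bigoplus_{n\ge0}T_n$ be a finitely generated normal $\mathbb Q$-Gorenstein domain of dimension $d\ge2$, with $T_0=k$, smooth away from the vertex. Suppose $T$ has a graded lift $B$ with a graded Frobenius lift. Then the complete local rings having a filtration with $\operatorname{gr}R\cong T$ are exactly*
$$\widehat B/(p-f),\qquad f\in\widehat B_+ .$$
*Those of mixed characteristic have towers with tilt $\widehat T$.*

*The hypotheses hold if $T=k[x_1,\dots,x_d]^{G_0}$ is smooth away from the vertex, where $G_0$ is finite linearly reductive and acts linearly. In that case all these rings are linearly reductive quotients of regular rings.*

Hayashi first finds the quotient presentation from the equations, and then lifts Frobenius. We reverse the order: a Frobenius lift forces the presentation. Row T1 is essentially the known log regular case. The main new content is the non-Gorenstein stars, the rows O1–O4, the two converses, and Theorem C.

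## 2. Results used

**Vanishing** [Ko, Theorem 10.4]. Let $Y$ be a resolution of a surface singularity. Suppose a line bundle $L$ is numerically equivalent to $K_Y+N+\Delta$, where $N$ is relatively nef and $\Delta$ is exceptional with coefficients in $[0,1)$. Then $H^1(Y,L)=0$.

**Characteristic $p$** ([Har], [MS2]; see also [KS, Theorems A and B and the discussion following them]). A surface singularity of characteristic $p$ is strongly $F$-regular if and only if it is tame. If it is $F$-pure, it is ordinary or a rational double point.

**Towers from prisms** [Is, Theorem 1.1]. Let $(\mathcal B,(d))$ be a prism such that $p,d$ is a regular sequence and $\mathcal B/p$ is $p$-root closed in $(\mathcal B/p)[1/d]$. Then the rings $\mathcal B/\varphi^i(d)$, with transition maps $\varphi$, form a tower with tilt $\mathcal B/p$.

Call a $p$-torsion-free complete local ring $\mathcal B=W\oplus\mathcal B_+$ a *model* if $\mathcal B_+$ is an ideal, $\mathcal B/p$ is normal, and $\mathcal B$ has a Frobenius lift preserving $\mathcal B_+$.

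**Lemma 2.1.** *Let $\mathcal B$ be a model and $f\in\mathcal B_+$. If $p\neq0$ in $\mathcal B/(p-f)$, this ring has a tower with layers $\mathcal B/(p-\varphi^i(f))$ and tilt $\mathcal B/p$.*

*Proof.* Put $d=p-f$ and $\delta(a)=(\varphi(a)-a^p)/p$. The augmentation $\mathcal B\to W$ sends $\delta(d)$ to the unit $1-p^{p-1}$. Thus $(\mathcal B,(d))$ is a prism.

If $f=pg$, then $g\in\mathcal B_+$ and $(d)=(p)$, which is excluded. Since $\mathcal B/p$ is a normal domain, both hypotheses of Ishizuka's theorem follow. ∎

## 3. Proof of Theorem C

Let $T$ be a finitely generated positively graded $k$-algebra. Write $T=\bar P/\bar J$, with $\bar P$ a graded polynomial ring. Consider the graded module
$$T^1=\operatorname{coker}\big(\operatorname{Der}_k(\bar P,T)\to\operatorname{Hom}_T(\bar J/\bar J^2,T)\big).$$
Its degree $j$ part comes from maps raising degrees by $j$. The next lemma adapts Pinkham's use of this grading [Pi] to mixed characteristic.

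**Lemma 3.1.** *Let $B$ be any graded lift of $T$.*

1. *For $f\in\widehat B_+$, the ring $\widehat B/(p-f)$ has a filtration with graded ring $T$.*
2. *If $T^1$ vanishes in positive degrees, every filtered complete local ring $R$ with $\operatorname{gr}R\cong T$ has this form.*

*Proof.* (1) Use the degree filtration. The initial form of $p-f$ is $p$, a nonzerodivisor of $B$. So the graded ring of the quotient is $B/p$.

(2) Write $B=P/J$, with $P$ a graded polynomial ring over $W$. Flatness gives $J/pJ=\bar J$. Put $\mathrm{Fil}^n=R$ for $n\le0$, and
$$Q_j=\bigoplus_{n\in\mathbb Z}\mathrm{Fil}^n/\mathrm{Fil}^{n+j}\qquad(j\ge1).$$
These are graded $W$-algebras with $Q_1=T$. The surjection $Q_{j+1}\to Q_j$ has square-zero kernel, isomorphic to the $T$-module $T(j)$.

Suppose a graded map $B\to Q_j$ lifting $B\to T$ is given. Lift it to a graded map $\psi:P\to Q_{j+1}$. The restriction of $\psi$ to $J$ defines an element of degree $j$ in $\operatorname{Hom}_T(\bar J/\bar J^2,T)$. By hypothesis it comes from a derivation $\partial$ of degree $j$. Then $\psi-\partial$ is a graded ring map killing $J$, so it gives a lift $B\to Q_{j+1}$.

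In the limit we obtain a filtered map $\widehat B\to R$ inducing $B\to T$ on graded rings. By completeness, $\widehat B_+\to\mathfrak m$ is surjective. Choose $f\in\widehat B_+$ mapping to $p$. By (1), the map $\widehat B/(p-f)\to R$ is an isomorphism on graded rings, hence an isomorphism. ∎

**Proposition 3.2.** *Under the hypotheses of Theorem C, $T^1$ vanishes in positive degrees.*

*Proof.* Let $U$ be the complement of the vertex, with tangent sheaf $\Theta$ and canonical sheaf $\omega$. By normality, $\operatorname{Der}_k(\bar P,T)$ and $\operatorname{Hom}_T(\bar J/\bar J^2,T)$ equal their modules of sections on $U$. The normal bundle sequence therefore gives Schlessinger's graded injection
$$T^1\hookrightarrow H^1(U,\Theta).$$

We use the splitting of [BTLM]. The Frobenius lift defines
$$\xi=d\varphi/p:\Omega^1_U\to F_*\Omega^1_U,\qquad \xi(da)=a^{p-1}da+d\,\delta(\tilde a),$$
where $\tilde a\in B$ lifts $a$. Its exterior powers $\xi^i$ multiply degrees by $p$, and $\xi^d$ is a section of the Cartier operator $\mathsf C:F_*\omega\to\omega$. Hence $\xi^{d-1}$ has the retraction
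$$\eta\longmapsto\big(\alpha\mapsto \mathsf C(\xi(\alpha)\wedge\eta)\big)\in\mathcal Hom(\Omega^1,\omega)=\Omega^{d-1}.$$
Iterate $\xi^{d-1}$, tensor with $\omega^{-1}$, and use $\Theta=\Omega^{d-1}\otimes\omega^{-1}$. For every $q=p^e$ we get
$$H^1(U,\Theta)_n\hookrightarrow H^1(U,\Omega^{d-1}\otimes\omega^{-q})_{qn}.$$

Choose $r>0$ and a homogeneous generator $s$ of $\omega^r$, of degree $c$. Then $(\xi^d)^{\otimes r}(s)=hs$ for a nonzero $h\in T$ of degree $(p-1)c$. So $c\ge0$.

Write $q=rl+j$ with $0\le j<r$. Multiplication by $s^l$ identifies the target of the injection with
$$H^1(U,\Omega^{d-1}\otimes\omega^{-j})_{qn+lc}.$$
These $r$ cohomology modules are local cohomology modules of finitely generated graded modules at the vertex. They therefore vanish in large degrees. For $n>0$, taking $q$ large gives $H^1(U,\Theta)_n=0$. ∎

Lemmas 2.1 and 3.1 and Proposition 3.2 prove the first part of Theorem C. The second part follows from the next lemma, which uses Hayashi's averaging argument [Hay].

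**Lemma 3.3.** *Let a finite linearly reductive $k$-group scheme $G_0$ act linearly on $k[x]=k[x_1,\dots,x_d]$, preserving a grading with $\deg x_i>0$. Then the group and action lift to a finite flat linearly reductive $G$ acting linearly on $W[x]$, with the following properties.*

- *$T=k[x]^{G_0}$ is normal and $\mathbb Q$-Gorenstein.*
- *$B=W[x]^G$ is a graded lift of $T$ with a graded Frobenius lift.*
- *For $f\in\widehat B_+$, the ring $A=W[[x]]/(p-f)$ is regular and $A^G=\widehat B/(p-f)$.*

*Proof.* The ring $T$ is a direct summand of $k[x]$, hence normal. Since $k[x]$ is factorial and finite over $T$, taking norms shows that $\operatorname{Cl}(T)$ is torsion.

By [AOV, §2], $G_0=D(\Xi)\rtimes H$, where $D(\Xi)$ is diagonalizable with character group $\Xi$, and $H$ is constant of order prime to $p$. Let $G$ be the same semidirect product over $W$. Representations of $G$ are modules over the finite free $W$-algebra $\mathcal O(G)^\vee$, whose reduction is semisimple. By lifting idempotents, the graded representation $\bigoplus kx_i$ lifts to a graded free $W$-module $V$.

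Choose a basis $x_i$ of $V$ homogeneous for both degree and $\Xi$-weight. Let $\varphi_0:V\to W[x]$ be the $\sigma$-linear map $x_i\mapsto x_i^p$, and put
$$\varphi=\frac1{|H|}\sum_{h\in H}h\varphi_0h^{-1}.$$
This map is $H$-equivariant, multiplies degrees and weights by $p$, and satisfies $\varphi(v)\equiv v^p \pmod p$. Its extension to $W[x]$ is therefore a graded Frobenius lift preserving $B$.

Exactness of invariants gives $B/p=T$, so $\varphi$ restricts to a Frobenius lift of $B$. It also gives $A^G=\widehat B/(p-f)$. Finally, $A$ has dimension $d$ and maximal ideal $(x_1,\dots,x_d)$, so it is regular. ∎

## 4. Stars, and the proof of Theorem A

Let $C$ be a smooth projective curve with an ample $\mathbb Q$-divisor
$$D=D_0-\sum_i\frac{q_i}{n_i}P_i,$$
where $D_0$ is integral, $0<q_i<n_i$, and $\gcd(q_i,n_i)=1$. Put $T(C,D)=\bigoplus_{n\ge0}H^0(C,\lfloor nD\rfloor)$.

The *star of $(C,D)$* has centre $C$ with $C^2=-\deg D_0$. Its arm at $P_i$ has self-intersections $-b_{i1},-b_{i2},\dots$, where $n_i/q_i=b_{i1}-1/(b_{i2}-\cdots)$.

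By Demazure [De], the rings $T(C,D)$ are exactly the two-dimensional finitely generated normal positively graded domains with $T_0=k$, up to rescaling degrees. We rescale degrees, and reindex filtrations accordingly, without further comment.

**Lemma 4.1.** *Suppose $C=\mathbb P^1$, or $C$ is elliptic and $D$ is integral. Suppose $T=T(C,D)$ has $T^1$ zero in positive degrees. Then every filtered complete local ring $R$ with $\operatorname{gr}R\cong T$ is a surface singularity with a good resolution whose exceptional curve is the star of $(C,D)$.*

*Proof.* Lift $C$, $D_0$ and the $P_i$ to $W$, obtaining $(\mathcal C,\mathcal D)$. In both cases the relevant $H^0$ commute with reduction. So $B=\bigoplus H^0(\mathcal C,\lfloor n\mathcal D\rfloor)$ is a graded lift of $T$. By Lemma 3.1, $R=\widehat B/(p-f)$.

The natural morphism
$$\operatorname{Spec}_{\mathcal C}\bigoplus_{n\ge0}\mathcal O(\lfloor n\mathcal D\rfloor)\longrightarrow\operatorname{Spec}B$$
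is projective. It contracts the zero section onto $V(B_+)$ and is an isomorphism elsewhere. Near $P_i$, its source is étale over the toric $W$-scheme of the cone spanned by $(0,1)$ and $(n_i,-q_i)$.

Subdivide these cones along the Hirzebruch–Jung rays $(0,1),(1,0),(b_{i1},-1),\dots$. We obtain $\mathcal Y$, smooth over $W$, with a relative simple normal crossing exceptional divisor $\mathcal E$. Its special fibre is the star of $(C,D)$.

Let $Y=V(p-f)\subset\mathcal Y\otimes_B\widehat B$. The completed local ring of $Y$ at a closed point is $W[[x,y]]/(p-f)$. Here $\mathcal E$ has equation $x$ or $xy$, and this equation divides $f$. So $Y$ is regular with parameters $x,y$. Each component $\mathcal E_i$ cuts out on $Y$ the curve $\mathcal E_{i,k}$, with the same normal bundle as in $\mathcal Y_k$.

The map $Y\to\operatorname{Spec}R$ is an isomorphism away from the closed point. The ring $R$ is Cohen–Macaulay because $T$ is. Hence $R$ is normal, and $Y$ is the required resolution. ∎

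The next lemma uses the filtration studied in equal characteristic by Tomari–Watanabe [TW].

**Lemma 4.2.** *Suppose a good resolution $Y$ of $R$ has a star as exceptional curve, and*
$$2g(C)-2+\sum(1-1/n_i)\le0.$$
*Filter $R$ by order of vanishing along $C$. Then $\operatorname{gr}R\cong T(C,D)$ for a divisor $D$ whose star is the given one.*

*Proof.* Let $E_{ij}$ be the arm components, with $E_{i1}\cap C=P_i$. Define
$$\Lambda=C+\sum a_{ij}E_{ij},\qquad \Delta=C+\sum c_{ij}E_{ij}$$
by the conditions $\Lambda\cdot E_{ij}=(K_Y+\Delta)\cdot E_{ij}=0$. Both divisors are effective. Cramer's rule gives $a_{i1}=q_i/n_i$ and $c_{i1}=1-1/n_i$.

Take $D_0$ with $\mathcal O(D_0)=\mathcal O_C(-C)$, and put $D=D_0-\sum(q_i/n_i)P_i$. Then $\deg D=-\Lambda\cdot C=-\Lambda^2>0$.

Negative definiteness of the arms gives $\mathrm{Fil}^n=H^0(Y,\mathcal O(-\lceil n\Lambda\rceil))$. Restriction to $C$ therefore defines an injective ring map $\operatorname{gr}R\to T(C,D)$.

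For surjectivity, put $Z=\lfloor\Delta+n\Lambda\rfloor$. Then
$$-Z=K_Y+N+\{\Delta+n\Lambda\},\qquad N=-(K_Y+\Delta)-n\Lambda .$$
The divisor $N$ has degree zero on the arms. By hypothesis it has nonnegative degree on $C$. Thus $H^1(Y,\mathcal O(-Z))=0$.

The divisor $Z-C$ is effective. It agrees with $\lceil n\Lambda\rceil$ near $C$, because
$$\lfloor 1-1/n_i+nq_i/n_i\rfloor=\lceil nq_i/n_i\rceil .$$
Hence $H^0(Y,\mathcal O(C-Z))\subset\mathrm{Fil}^n$ surjects onto $H^0(C,\lfloor nD\rfloor)$. ∎

Lemma 4.2 applies to rows T1–T4, O1 and O2. We regard a chain as a star with at most one arm. If $R$ is regular, we first blow up the closed point.

**Lemma 4.3.** *In rows T1–T4, $T(\mathbb P^1,D)\cong k[u,v]^{G_0}$ as graded rings, for suitable positive degrees of $u,v$. Here $G_0\subset\mathrm{GL}_{2,k}$ is finite linearly reductive, preserves the grading, and acts freely away from the origin.*

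*Proof.* In row T1 we may take $D=(a/n)\infty$, with $a,n$ coprime and positive. Then $T$ has basis $z^it^j$ with $0\le ni\le aj$. The map $z^it^j\mapsto u^iv^{aj-ni}$ identifies $T$ with $k[u,v]^{\mu_a}$. Both the weights and the degrees of $(u,v)$ are $(n,1)$.

For three arms we use Klein's ground forms. There is a finite linearly reductive $\bar G\subset\mathrm{PGL}_2$ with quotient map $\pi:\mathbb P^1\to\mathbb P^1$ such that $\pi^*P_i=n_iQ_i$. Here $Q_i$ is a scheme-theoretic orbit with stabilizers $\mu_{n_i}$, and all other stabilizers are trivial.

- In rows T3 and T4, take $A_4$, $S_4$ or $A_5$. Its order is prime to $p$.
- In row T2, take $\mu_n\rtimes\mathbb Z/2$ and $\pi(w)=w^n+w^{-n}$. The orbits $Q_i$ are $\{w^n=1\}$, $\{w^n=-1\}$ and $\{0,\infty\}$. This is valid also when $p\mid n$.

Let $\tilde G\subset\mathrm{GL}_2$ be the preimage of $\bar G$. A form $f_i$ defining $Q_i$ is a semi-invariant of $\tilde G$, with character $\chi_i$. Up to linear equivalence, $D=\sum(a_i/n_i)P_i$ with $\gcd(a_i,n_i)=1$. The rational form $h=\prod f_i^{a_i}$ has divisor $\pi^*D$, degree $e>0$, and character $\chi=\prod\chi_i^{a_i}$.

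Put $G_0=\ker\chi$. Since $\chi$ is the $e$-th power on scalars, $G_0$ is an extension of $\bar G$ by $\mu_e$. So it is finite and linearly reductive. Its homogeneous rational invariants are the elements $h^n\pi^*\rho$ with $\rho\in k(\mathbb P^1)$. Such an element is a polynomial exactly when $\operatorname{div}\rho+nD\ge0$. Thus $k[u,v]^{G_0}=T(\mathbb P^1,D)$.

It remains to prove freeness. The stabilizer in $\tilde G$ of a vector $x\ne0$ is isomorphic to the stabilizer of $[x]$ in $\bar G$. It is trivial unless some $f_i(x)=0$, and then it is $\mu_{n_i}$.

On this group $\chi_j$ is trivial for $j\ne i$, since $f_j(x)\neq0$. The character $\chi_i$ is the $m$-th power of the faithful character on the linear form vanishing at $x$, where $m$ is the multiplicity of $Q_i$ at $[x]$. Either $m=1$, or $n_i=2$ and $m$ is a power of the odd prime $p$. So $\chi$ is faithful on the stabilizer, which therefore meets $G_0$ trivially. ∎

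**Proof of Theorem A.** (1)⇒(3). By Lemmas 4.2 and 4.3, $\operatorname{gr}R\cong k[u,v]^{G_0}$. Apply Lemma 3.3 and Theorem C. The map $G\to\mathrm{GL}_{2,W}$ is a closed immersion by Nakayama's lemma.

(3)⇒(2) is clear.

(2)⇒(1). Filter $R$ by $(\mathfrak m_A^n)^G$. Exactness of invariants gives
$$\operatorname{gr}R=T:=k[u,v]^{G_k}.$$
By Lemma 3.3 and Proposition 3.2, $T^1$ vanishes in positive degrees. By Lüroth's theorem, $\operatorname{Proj}T\cong\mathbb P^1$. Lemma 4.1, applied to both $R$ and $\widehat T$, shows that they have the same type. The ring $\widehat T$ is a direct summand of $k[[u,v]]$, so it is strongly $F$-regular. Hence it is tame, and so is $R$. ∎

**Lemma 4.4.** *In rows O1 and O2, $T=T(C,D)$ satisfies the hypotheses of Theorem C.*

*Proof.* A positive multiple of $K_C+\sum(1-1/n_i)P_i$ is principal. So $T$ is $\mathbb Q$-Gorenstein by Watanabe's formula for the canonical class [Wa].

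There is a cyclic cover $\pi:C'\to C$ by an ordinary elliptic curve, with group $H$ of order prime to $p$, ramified to order $n_i$ over $P_i$ and unramified elsewhere. In row O1 it is the identity. In row O2 it has degree $\max n_i$, and the conditions in the table say that $C'$ is ordinary.

Choose an $H$-fixed point as origin. The line bundle $L=\mathcal O(\pi^*D)$ is $H$-linearized, and $T=\big(\bigoplus H^0(C',L^n)\big)^H$.

Let $\mathcal C'$ be the Serre–Tate canonical lift. It carries a lift of the $H$-action and a commuting Frobenius lift $\Phi$, both preserving the origin. By [MS1, Appendix], $L$ has a unique lift $\mathcal L$ with $\Phi^*\mathcal L\cong\mathcal L^p$. Uniqueness gives $h^*\mathcal L\cong\mathcal L$ for $h\in H$.

Trivialize $\mathcal L$ along the origin, and normalize all these isomorphisms there. Normalized isomorphisms are unique. So $B'=\bigoplus H^0(\mathcal C',\mathcal L^n)$ acquires an $H$-action and a commuting graded Frobenius lift $\varphi$.

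The original linearization of $L$ differs from the normalized one by a character $\epsilon:H\to k^\times$. Twist the action on $B'_n$ by the Teichmüller character $[\epsilon]^n$. It still commutes with $\varphi$, since $\sigma[\epsilon]=[\epsilon]^p$. The invariant ring $(B')^H$ is the required lift. ∎

## 5. Cusps and their quotients

For cusps we replace the graded lift by a formal version, over $W$, of Hirzebruch's toric construction [Hi]. Frobenius liftability modulo $p^2$ of cusps in characteristic $p$ was proved by Kawakami–Takamatsu [KT2]. We need a lift over $W$ that also presents a given ring of mixed characteristic.

**Proposition 5.1.** *Let $Y$ be a good resolution of $R$ whose exceptional curve $E=\sum E_i$ is a cycle of at least three rational curves. Let a finite group $H$ of order prime to $p$ act $W$-linearly on $Y$. Then there is a model $\mathcal B$, with an $H$-action commuting with $\varphi$ and preserving $\mathcal B_+$, such that:*

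1. *$R\cong\mathcal B/(p-f)$ equivariantly, for some $f\in\mathcal B_+^H$.*
2. *For every $g\in\mathcal B_+^H$, the ring $\mathcal B/(p-g)$ is a surface singularity with an equivariant good resolution $Y_g$. Its exceptional curve is equivariantly isomorphic to $E$, compatibly with the line bundles $\mathcal O(E_i)|_E$.*

*Proof.* **Step 1: a filtration.** Choose a real divisor $\Lambda=\sum\alpha_iE_i$ with all $\Lambda\cdot E_i<0$, where the $\alpha_i>0$ are linearly independent over $\mathbb Q$. As $\lambda>0$ increases, $\lceil\lambda\Lambda\rceil$ runs through divisors
$$E=Z_1<Z_2<\cdots,\qquad Z_{j+1}=Z_j+E_{i(j)}.$$
At the largest $\lambda$ giving $Z_j$, the number $\lambda\alpha_{i(j)}$ is an integer. Since $E_{i(j)}$ has two neighbours, $Z_j\cdot E_{i(j)}<2$. Therefore
$$\mathcal O(-Z_j)/\mathcal O(-Z_{j+1})\cong\mathcal O_{\mathbb P^1}(d_j),\qquad d_j\ge-1.\tag{$*$}$$
These sheaves have no $H^1$.

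**Step 2: equivariant monomials.** Let $\mathfrak Y$ be the formal completion of $Y$ along $E$. Unrolling the cycle gives a Zariski locally trivial $\mathbb Z$-cover $\tilde{\mathfrak Y}$. Its underlying curve $\tilde E$ is a chain of curves $E_i$, $i\in\mathbb Z$, with $E_i^2=-b_i$.

Let $\Gamma$ be the group of all lifts of elements of $H$ to this cover. It acts on
$$M=\{(m_i)\in\mathbb Z^{\mathbb Z}: m_{i-1}+m_{i+1}=b_im_i\text{ for all }i\}.$$
Each map $m\mapsto(m_i,m_{i+1})$ identifies $M$ with $\mathbb Z^2$. For $m\in M$, the line bundle $L_m=\mathcal O(-\sum m_iE_i)$ has degree zero on every component.

A *frame* is a family of generators $x^m$ of the $L_m$ with $x^mx^{m'}=x^{m+m'}$. On the chain $\tilde E$, frames exist and are unique up to $\operatorname{Hom}(M,k^\times)$. Fix one, $\bar x$, and write
$$\gamma\bar x^m=c_\gamma(m)\,\bar x^{\gamma m}\qquad(\gamma\in\Gamma).$$
We claim that $\bar x$ lifts to a frame on $\tilde{\mathfrak Y}$ satisfying
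$$\gamma x^m=[c_\gamma(m)]\,x^{\gamma m}.\tag{$**$}$$

Local frames lifting $\bar x$ form a torsor under $\operatorname{Hom}(M,1+\mathcal O(-\tilde E))$. Teichmüller lifts preserve the cocycle identity. So $\Gamma$ acts on this torsor by
$$(\gamma*x)^{\gamma m}=[c_\gamma(m)]^{-1}\gamma x^m.$$
Dividing by $\mathbb Z$ gives an $H$-equivariant torsor on $E$ under an abelian sheaf $\mathcal G$.

The $Z_j$ define a complete filtration on $\mathcal G$. Its graded pieces are $\mathcal O_{\mathbb P^1}(d_j)^{\oplus2}$, because the cover is trivial over each component. By $(*)$, successive lifting produces a global section of the torsor. The group $\mathcal G(E)$ is uniquely $|H|$-divisible, so $H^1(H,\mathcal G(E))=0$. Hence there is an $H$-fixed section, which proves $(**)$.

**Step 3: the formal model.** For $i\in\mathbb Z$, complete the ring
$$W[\chi^m:m_i,m_{i+1}\ge0]=W[x,y]$$
along $(p,xy)$. Glue the formal spectra numbered $i-1$ and $i$ along the open set defined by the monomials with $m_i\ge0$. This gives a formal scheme $\tilde{\mathfrak X}$ containing a chain of divisors $\mathcal E_i$. Each $\mathcal E_i$ is a formal projective line over $W$, and $\operatorname{div}\chi^m=\sum m_i\mathcal E_i$.

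Let $\Gamma$ act by $\gamma\chi^m=[c_\gamma(m)]\chi^{\gamma m}$. The Frobenius lift $\chi^m\mapsto\chi^{pm}$ commutes with this action, since $\sigma[c_\gamma(m)]=[c_\gamma(pm)]$. So $\mathfrak X=\tilde{\mathfrak X}/\mathbb Z$ has an $H$-action and a commuting Frobenius lift.

By $(**)$, the rule $\chi^m\mapsto x^m$ defines an equivariant $W$-morphism $\mathfrak Y\to\mathfrak X$. It pulls $\mathcal E_i$ back to $E_i$. It maps $E$ isomorphically onto $\mathcal E_k$, where $\mathcal E=\sum\mathcal E_i$. Indeed, the monomial with $(m_i,m_{i+1})=(0,1)$ restricts to a function on $E_i$ with one simple zero and one simple pole.

**Step 4: global functions.** Let $\mathcal J_j\subset\mathcal O_{\mathfrak X}$ be the ideal of the divisor corresponding to $Z_j$, and let $\mathcal J_0=\mathcal O_{\mathfrak X}$. Put
$$\mathcal B_j=H^0(\mathcal J_j),\qquad\mathcal B=\mathcal B_0,\qquad\mathcal B_+=\mathcal B_1 .$$
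For $j\ge1$ we have $\mathcal J_j/\mathcal J_{j+1}\cong\mathcal O_{\mathbb P^1_W}(d_j)$. Successive lifting gives
$$\mathcal B/\mathcal B_1=W,\qquad\mathcal B_j/\mathcal B_{j+1}=H^0(\mathbb P^1_W,\mathcal O(d_j)),\qquad\mathcal B=\varprojlim\mathcal B/\mathcal B_j .$$
In particular $\mathcal B$ is $p$-torsion-free. It inherits a Frobenius lift preserving $\mathcal B_+$.

The same computation applies to $R=H^0(\mathfrak Y,\mathcal O)$. It shows that $\mathcal B\to R$ is reduction modulo $p$ on graded pieces. So $\mathcal B_+\to\mathfrak m_R$ is surjective. Choose $f\in\mathcal B_+$ mapping to $p$, and average it over $H$.

Since $\mathcal B_+\mathcal B_j\subset\mathcal B_{j+1}$, the element $p-f$ acts as $p$ on graded pieces. It is thus a nonzerodivisor. Moreover, an element of $\mathcal B_j$ mapping to zero in $R$ lies in $(p-f)\mathcal B_j+\mathcal B_{j+1}$. Iteration gives $R=\mathcal B/(p-f)$.

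Lift generators of $\mathfrak m_R$ to elements $\beta_1,\dots,\beta_r\in\mathcal B_+$. Define $W[[t_1,\dots,t_r,t]]\to\mathcal B$ by $t_i\mapsto \beta_i$ and $t\mapsto p-f$. The substitution converges in each finite $W$-algebra $\mathcal B/\mathcal B_j$. Expansion in powers of $p-f$ shows that this map is surjective. Hence $\mathcal B$ is a complete Noetherian local ring, of dimension three.

**Step 5: the other quotients.** For $g\in\mathcal B_+^H$, let $\mathfrak Y_g=V(p-g)\subset\mathfrak X$. The local computation in Lemma 4.1 shows that $\mathfrak Y_g$ is regular of dimension two, and that $\mathcal E$ cuts out the normal crossing divisor $\mathcal E_k$ on it. The argument of Step 4 gives
$$H^0(\mathfrak Y_g,\mathcal O)=R_g:=\mathcal B/(p-g).$$

The map $\mathfrak Y\to\mathfrak Y_f$ is an isomorphism on graded pieces, hence an isomorphism. Since $\mathfrak m_R\mathcal O_{\mathfrak Y}$ is an ideal of definition, so is $\mathfrak m_{\mathcal B}\mathcal O_{\mathfrak X}$. Thus $\mathfrak Y_g$ is adic and proper over $R_g$. An integral divisor negative on all the $E_i$ supplies an ample line bundle.

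By Grothendieck's algebraization theorem, $\mathfrak Y_g$ is the completion of a projective $R_g$-scheme $Y_g$ with $H$-action. This scheme is connected and regular of dimension two, and $H^0(Y_g,\mathcal O)=R_g$ has dimension two. So $R_g$ is normal and $Y_g$ is a good resolution. The exceptional curve and its line bundles are restrictions from $\mathfrak X$, so they do not depend on $g$.

Taking $g=0$ shows that $\mathcal B/p$ is normal. Hence $\mathcal B$ is a model. ∎

**Corollary 5.2.** *In rows O3 and O4, $R\cong\mathcal B/(p-f)$ for a model $\mathcal B$ and some $f\in\mathcal B_+$. Moreover, $\mathcal B$ can be chosen so that every $\mathcal B/(p-g)$ with $g\in\mathcal B_+$ has the same type as $R$.*

*Proof.* In row O3, blow up nodes until the cycle has at least three components, and take $H=1$.

In row O4, blow up a node of the chain if necessary. We get a resolution $Y_0$ with chain $C_1,\dots,C_s$, $s\ge3$, and four $(-2)$-leaves $L_1,\dots,L_4$. We have
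$$-\sum C_i\equiv K_{Y_0}+\tfrac12\sum L_j.$$
Vanishing gives $H^1(\mathcal O(-\sum C_i))=0$. The chain has arithmetic genus zero, so $R$ is rational. Therefore $\operatorname{Pic}Y_0$ is identified with the lattice of degrees on the exceptional curves [Li, §§12, 14].

All degrees of $\sum L_j$ are even. So there is a double cover of $Y_0$ branched exactly along $\sum L_j$. It is regular because $p\ne2$. The preimage of the chain is a cycle of $2s-2$ rational curves. The reduced preimages of the leaves are $(-1)$-curves, and we contract them.

The result is a good resolution $Y$ of a cusp $R'$, with an action of $H=\mathbb Z/2$ such that $R=(R')^H$. The involution has exactly four fixed points on the cycle. They are smooth points of it, and the involution acts by $-1$ on their cotangent spaces in $Y$.

Apply Proposition 5.1 to obtain a model $\mathcal B'$. By part (2), the same description of the fixed points holds on each $Y_g$. These points are isolated in the fixed locus. Every component of the fixed locus meets the closed fibre, so there are no other fixed points.

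Blow up the four points and divide by $H$. This gives a good resolution of $(\mathcal B')^H/(p-g)$. By the projection formula, its weighted graph is independent of $g$, so it is that of $Y_0$. The graph determines the curve, which is a tree of projective lines with at most three nodes on each. Take $\mathcal B=(\mathcal B')^H$. ∎

## 6. Proof of Theorem B

**Existence.** In rows T1–T4, O1 and O2, Lemma 4.2 gives $\operatorname{gr}R=T(C,D)$. Theorem C applies, by Lemmas 3.3 and 4.3 or by Lemma 4.4. So $R=\mathcal B/(p-f)$ for the model $\mathcal B=\widehat B$. By Lemma 3.1(1), Proposition 3.2 and Lemma 4.1, every $\mathcal B/(p-g)$ with $g\in\mathcal B_+$ has the type of $R$.

Corollary 5.2 gives the same statements in rows O3 and O4. Now apply Lemma 2.1. The layers correspond to $g=\varphi^i(f)$, and the tilt corresponds to $g=0$. This proves (1).

**The converse.** We use only the following properties of a tower $(R_i,t_i)$ on a $p$-torsion-free ring [INS]. Put $\bar R_i=R_i/p$.

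- Each $R_i$ is $p$-torsion-free.
- The map $\bar t_i:\bar R_i\to\bar R_{i+1}$ is injective.
- The Frobenius of $\bar R_{i+1}$ equals $\bar t_i\circ F_i$ for a surjection $F_i:\bar R_{i+1}\to\bar R_i$.

The tilt is $S=\varprojlim_{F_i}\bar R_i$. Yamaguchi [Ya] extracts a Frobenius-lifting obstruction from the first layer. Using all the layers gives one on the tilt.

**Proposition 6.1.** *Suppose $S$ is a normal complete local ring. On its regular locus, the Cartier operator from closed $1$-forms to $1$-forms is a split surjection. In particular, $S$ is $F$-pure.*

*Proof.* Let $i\ge1$ and $a\in R_i$. Choose $c\in R_i$ with $a^p+pc\in t_{i-1}(R_{i-1})$. By the first two properties, two choices of $c$ differ by an element of $t_{i-1}(R_{i-1})$. By the third, such an element is a $p$-th power modulo $p$. Hence
$$\eta_i(a)=\bar a^{\,p-1}d\bar a+d\bar c\in\Omega_{\bar R_i/\mathbb F_p}$$
is well defined.

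If $c,c'$ belong to $a,a'$, then for $a+a'$ and $aa'$ we may take
$$c+c'-\frac{(a+a')^p-a^p-a'^p}{p}\qquad\text{and}\qquad a^pc'+a'^pc+pcc'.$$
It follows that $\eta_i$ is additive, and that $\eta_i(aa')=a^p\eta_i(a')+a'^p\eta_i(a)$. So it defines a derivation $\bar R_i\to F_*\Omega_{\bar R_i}$.

Let $\mathfrak n$ be the maximal ideal of $S$. Since $S$ is $F$-finite, $\Omega=\Omega_{S/\mathbb F_p}$ is a finite module. Present it by generators $dx_l$ and finitely many relations $\sum_lr_{jl}\,dx_l=0$.

Fix $N$. By Chevalley's lemma, the kernel of $S\twoheadrightarrow\bar R_i$ lies in $\mathfrak n^{N+1}$ for large $i$. Then $\Omega\to\Omega/\mathfrak n^N\Omega$ factors through $\Omega_{\bar R_i}$. So $\eta_i$ provides elements $c_l\in S$ with
$$\sum_lr_{jl}^p\,(x_l^{p-1}dx_l+dc_l)\in\mathfrak n^N\Omega\qquad\text{for all }j.$$

The map $(c_l)\mapsto(\sum_lr_{jl}^p\,dc_l)_j$ is $S^p$-linear between finite $S^p$-modules, so its image is closed. Since $N$ was arbitrary, we can choose the $c_l$ so that all the displayed sums vanish. Then
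$$\xi(dx_l)=x_l^{p-1}dx_l+dc_l$$
defines a linear map $\Omega\to F_*\Omega$. It takes values in closed forms, and it splits the Cartier operator on the regular locus.

Its top exterior power splits $F_*\omega\to\omega$. By duality the regular locus is $F$-split, and the splitting extends to $S$ by normality. ∎

Now suppose that $S$ has the same type as $R$. By Proposition 6.1 and §2, $S$ is ordinary or a rational double point. The same is then true of $R$.

For $p\ge5$, the only rational double points that are not tame have type $E_8$ with $p=5$. There are two of these in characteristic $5$. The singularity $E_8^0$ is not $F$-pure, by Fedder's criterion. For $E_8^1$, Kawakami–Takamatsu show that the Cartier operator in Proposition 6.1 does not split [KT1, Theorems A and 3.3], and this property is unchanged by completion. So neither occurs as $S$. This proves (2). ∎

**Remark.** The exception in Theorem B(2) cannot simply be removed. For $p=2$, let
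$$\mathcal B=W[[a,b,c]]/\big((a+b+c)^2-4(ab+bc+ca)-abc\big).$$
The equation is the relation among $s+s^{-1}-2$, $t+t^{-1}-2$ and $st+(st)^{-1}-2$. Squaring $s$ and $t$ gives the Frobenius lift $a\mapsto a^2+4a$, and likewise for $b$ and $c$. Both $\mathcal B/(2-a)$ and $\mathcal B/2$ have type $D_4$, by the criterion in [Li, §24]. So Lemma 2.1 gives a type-preserving tilt of a singularity that is not ordinary. We do not determine which non-tame rational double points with $p\le3$ have such tilts.
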